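\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal fluctuation constants in the cubic lattice]{Optimal fluctuation constants in the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizers of the edge perimeter among $n$-point subsets of $\Zz^d$ are known to differ from a cube by $O(n^{(d-1+2^{1-d})/d})$ points, and this exponent is sharp. We find the optimal constant in every dimension, with a remainder of surface order. In $\Zz^3$ the bound is $4\sqrt{2/3}\,n^{3/4}+O(n^{2/3})$. More generally, up to surface order we determine the asymptotic size of the largest deviation for each individual $n$, both for minimizers and for sets whose perimeter excess is of smaller order than the perimeter. These sets are close to boxes whose vectors of side lengths fill a Euclidean ball of explicit radius.
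\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. The \emph{edge boundary} of a finite set $C\subset\Zz^d$ is
\[
\Theta(C):=\{(x,y)\in C\times(\Zz^d\setminus C):\ |x-y|=1\}.
\]
We measure it by the integer $P(C):=\frac12\#\Theta(C)$. The \emph{Edge-Isoperimetric Problem} (EIP) asks for the sets that attain
\[
p_d(n):=\min\{P(C):\ C\subset\Zz^d,\ \#C=n\}.
\]
They are the ground states of $n$ lattice particles with nearest-neighbor attraction. For an integer $\delta\ge0$, we call $C$ a \emph{$\delta$-minimizer} if $\#C=n$ and $P(C)\le p_d(n)+\delta$. Put $\ell=\ell_n:=\lfloor n^{1/d}\rfloor$ and let $W_n:=\{1,\dots,\ell\}^d$ be the \emph{Wulff shape}. Our aim is to determine the maximal fluctuation
\[
F(n,\delta):=\max_{C\ \delta\text{-minimizer}}\ \min_{a\in\Zz^d}\#\big(C\triangle(a+W_n)\big).
\]

The answer depends on the arithmetic of $n$. For $k\ge2$ and $\sigma\ge k-1$, let $Q_{k,\sigma}$ be the $k$-dimensional \emph{balanced box} whose sides, counted in lattice points, have sum $\sigma$ and differ by at most $1$. Put $v_k(\sigma):=\#Q_{k,\sigma}$. Starting from $n_d:=n$, define $\sigma_k$, $n_{k-1}$ and $s_k\in(0,1]$ for $k=d,\dots,2$ by
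\begin{equation}\label{expansion}
\begin{gathered}
v_k(\sigma_k)<n_k\le v_k(\sigma_k+1),\qquad n_{k-1}:=n_k-v_k(\sigma_k),\\
s_k:=\frac{n_{k-1}}{v_k(\sigma_k+1)-v_k(\sigma_k)}.
\end{gathered}
\end{equation}
Thus $s_k$ is the filled fraction of the last layer at stage $k$. For $k\ge3$, let $G_k$ be the increasing homeomorphism of $\Rz$ given by
\[
G_k(s)=(k-1)s^{\frac{k-2}{k-1}}-(k-2)s\quad(0\le s\le1),\qquad G_k(s+1)=G_k(s)+1.
\]
Define $y_2,\dots,y_d\ge0$ by
\begin{equation}\label{defy}
y_2:=\delta+1-s_2,\qquad G_k(s_k+y_k)-G_k(s_k)=\frac{y_{k-1}}{\ell}\quad(3\le k\le d),
\end{equation}
and set
\[
R=R(n,\delta):=\sqrt{2\ell y_d},\qquad T:=1+\delta\ell^{2-d}.
\]
Finally, write $B_x:=\prod_{i=1}^d\{1,\dots,\ell+x_i\}$ for $x\in\Zz^d$, and $\Zz^d_0:=\{x\in\Zz^d:\sum_ix_i=0\}$. The symbol $|x|$ always denotes the Euclidean norm.

The first result places every $\delta$-minimizer near a box $B_x$ with $|x|$ at most about $R$.

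\begin{theorem}[Upper Bound]\label{main1}
For every $\eta>0$ there is $\Lambda=\Lambda(d,\eta)$ with the following property. If $n\ge\Lambda$ and $\delta\le\ell^{d-1}/\Lambda$, then for every $\delta$-minimizer $C$ there are $a\in\Zz^d$ and $x\in\Zz^d_0$ such that
\[
\#\big(C\triangle(a+B_x)\big)\le\Lambda T\ell^{d-1}\qquad\text{and}\qquad|x|\le(1+\eta)R+\Lambda.
\]
\end{theorem}

The second result says that the whole ball of radius $R$ occurs.

\begin{theorem}[Lower Bound]\label{main2}
For every $\eta>0$ there is $\Lambda=\Lambda(d,\eta)$ with the following property. If $n\ge\Lambda$ and $\delta\le\ell^{d-1}/\Lambda$, then for every $x\in\Zz^d_0$ with $|x|\le R$ there is a $\delta$-minimizer $C$ such that
\[
\#(C\triangle B_x)\le(\eta|x|+\Lambda)\,\ell^{d-1}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\gamma_d:=2\sqrt{\lfloor d^2/4\rfloor/d}$. For every $\eta>0$ there is $\Lambda=\Lambda(d,\eta)$ such that, whenever $n\ge\Lambda$ and $\delta\le\ell^{d-1}/\Lambda$,
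\[
\big|F(n,\delta)-\gamma_dR\,\ell^{d-1}\big|\le(\eta R+\Lambda)\,\ell^{d-1}.
\]
\end{corollary}

An error of order $\ell^{d-1}$ is the natural resolution of the problem, since rounding the side of $W_n$ differently changes it by that many points. For the worst case among exact minimizers we reach this resolution. Put
\[
\kappa_k:=\frac{k-2}{2(k-1)},\qquad c_2:=1,\qquad c_k:=\sqrt{\frac{c_{k-1}}{\kappa_k}}\quad(k\ge3),\qquad K_d:=\gamma_d\sqrt{2c_d}.
\]

\begin{theorem}[Optimal Constant]\label{main3}
Let $\alpha_d:=(d-1+2^{1-d})/d$. There is $\Lambda=\Lambda(d)$ such that
\[
F(n,0)\le K_d\,n^{\alpha_d}+\Lambda n^{(d-1)/d}\quad\text{for all }n,
\]
and $F(n,0)\ge K_d\,n^{\alpha_d}-\Lambda n^{(d-1)/d}$ for infinitely many $n$. The first values are
\[
K_2=2,\qquad K_3=4\sqrt{2/3},\qquad K_4=2\sqrt[4]{24}.
\]
\end{theorem}

We also obtain the worst case, with its constant, for every excess of smaller order than the perimeter.

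\begin{theorem}[Almost Minimizers]\label{main4}
Define $Y_2:=\delta+1$ and $-G_k(-Y_k)=Y_{k-1}/\ell$ for $3\le k\le d$. If $\ell\to\infty$ and $\delta=o(\ell^{d-1})$, then
\[
\max_{n:\ \ell_n=\ell}F(n,\delta)\sim\gamma_d\,\ell^{d-1}\sqrt{2\ell Y_d}.
\]
For $\delta=o(\ell)$ the right-hand side is asymptotic to $K_d(1+\delta)^{2^{1-d}}\ell^{d\alpha_d}$. For $\ell^{k-2}\le1+\delta\le\ell^{k-1}$, $2\le k\le d$, it is of exact order $\ell^{d-1}\big((1+\delta)\ell^{3-k}\big)^{2^{k-1-d}}$.
\end{theorem}

Section \ref{sec:setting} contains the tools. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the remaining statements in Section \ref{sec:constants}.

In the plane, the $N^{3/4}$ law goes back to \cite{Schmidt}. Optimal planar constants are treated in \cite{DPS2,DPS,MPS,MPS2}, and we claim no novelty for exact minimizers when $d=2$. Mainini, Piovano, Schmidt, and Stefanelli \cite{MPSS} proved the law in $\Zz^3$. Their arguments give $1/3\le\limsup_n n^{-3/4}F(n,0)\le8\sqrt6$. Mainini and Schmidt \cite{MS} then found the sharp exponent $\alpha_d$ in all dimensions. To our knowledge, neither the constant nor the dependence on $n$ had been determined for any $d\ge3$. For almost minimizers, the quantitative isoperimetric inequalities of \cite{CL,EFKY} give $F(n,\delta)=O(\ell^{d-1}\sqrt{\ell T})$. Theorem \ref{main4} improves the order of this bound whenever $d\ge3$ and $\delta=o(\ell^{d-2})$.

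The idea that an elongation of the crystal can be traded for a quadratically larger elongation of one face comes from \cite{MPSS,MS}, where it is carried out by rearrangements. Here we express it as an identity between integer polynomials, which loses no constant and applies to boxes of any shape. The reduction to boxes rests on the solution of the EIP by Bollob\'as and Leader \cite{BL}, its extension to boxes by Ahlswede and Bezrukov \cite{AB}, and the stability theorem of Ellis, Friedgut, Kindler, and Yehudayoff \cite{EFKY}. A continuum counterpart of this reduction is due to Figalli and Zhang \cite{FZ}.

\section{Mathematical Setting}\label{sec:setting}

Unless stated otherwise, we work along a sequence of pairs $(n,\delta)$ with
\begin{equation}\label{regime}
n\to\infty,\qquad\delta=o(\ell^{d-1}).
\end{equation}
All other objects may depend on the index of the sequence, which we suppress. The symbols $O$, $o$, $\sim$, $\asymp$ refer to this sequence, and assertions are meant for all large indices.

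\subsection*{Projections and daisies}
A \emph{box} is a product of intervals of integers. Let $\pi_i$ be the projection that forgets the $i$-th coordinate. For finite $E\subset\Zz^k$ put $S(E):=\sum_i\#\pi_iE$, so that $S(E)=1$ for nonempty $E\subset\Zz$. An axis-parallel line that meets $E$ carries at least two elements of $\Theta(E)$. Hence $S(E)\le P(E)$. Equality holds for \emph{down-sets}, the subsets of $\Nz^k=\{1,2,\dots\}^k$ that are closed under decreasing coordinates. If $E_z\subset\Zz^{k-1}$ denotes the \emph{level} $\pi_i(E\cap\{x_i=z\})$ in direction $i$, then
\begin{equation}\label{levels}
S(E)=\#\pi_iE+\sum_zS(E_z).
\end{equation}

Order $\Nz^k$ by the value of $\omega(x):=\sum_i2^{i+kx_i}$. On each level this induces the corresponding order of $\Nz^{k-1}$. The initial segments of $\Nz^k$ are down-sets, called \emph{daisies}. By the theorem of Bollob\'as and Leader \cite{BL}, in the form of \cite[Theorem 1]{LR}, a daisy minimizes $S$ among all sets of its cardinality. It therefore minimizes $P$ as well, and $p_k(N)$ is also the minimum of $S$ over $N$-point sets.

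To a $k$-dimensional box $B$ with sides $b_1,\dots,b_k$ we attach the polynomial
\[
f_B(Z):=\prod_{i=1}^k(Z+b_i-\ell)\in\Zz[Z].
\]
Then $f_B(\ell)=\#B$, and $f_B'(\ell)=P(B)$ if $B\ne\emptyset$. We write $f_{k,\sigma}$ for the polynomial of $Q_{k,\sigma}$. The difference $f_{k,\sigma+1}-f_{k,\sigma}$ is the polynomial of the $(k-1)$-dimensional balanced box that forms the added layer. A daisy is a balanced box with a lower-dimensional daisy on one face, which gives (see \cite[Section 2]{LR})
\begin{equation}\label{rec}
p_k(N)=f_{k,\sigma}'(\ell)+p_{k-1}\big(N-f_{k,\sigma}(\ell)\big)\quad\text{if }v_k(\sigma)<N\le v_k(\sigma+1).
\end{equation}
Here $p_1(N)=1$ for $N\ge1$. The formula also covers $N=1$, where it reads $k=1+(k-1)$. Each $p_k$ is subadditive, and for $k\ge2$
\begin{equation}\label{rough}
kN^{1-1/k}\le p_k(N)\le kN^{1-1/k}+O(N^{1-2/k}).
\end{equation}
The lower bound follows from the Loomis--Whitney inequality $\prod_i\#\pi_iE\ge(\#E)^{k-1}$. The upper bound holds because the daisy lies in a cube of side $\lceil N^{1/k}\rceil$.

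We also need the problem inside a box $A=\prod_{j=1}^k\{1,\dots,a_j\}$, with the order induced by $\omega$. For $L\ge2$ and $0\le i\le k$ let
\[
A_{L,i}:=\{x\in A:\ x_j\le L\text{ for }j\le i,\ \ x_j\le L-1\text{ for }j>i\}.
\]
These boxes are initial segments of $A$, since $A_{L,i}=\{x\in A:\omega(x)<2^{i+kL+1}\}$. They form a chain in which each step adds at most one layer. So every initial segment of $A$ with at least two points consists of a box and a nonempty part of a layer on one of its faces. The next lemma is a form of the theorem of Ahlswede and Bezrukov \cite{AB}. We derive it from the unconstrained case for completeness.

\begin{lemma}\label{lem:box}
Among the $N$-point subsets of $A$, the initial segment minimizes $S$.
\end{lemma}

\begin{proof}
Let $k=2$, and let $E\subset A$ have projections of sizes $b_1$ and $b_2$. The rectangle of the chain with side sum $b_1+b_2$ is a most balanced one in $A$ with that sum. It thus has at least $b_1b_2\ge N$ points and contains the initial segment. This proves the case $k=2$.

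Let $k\ge3$ and $N\ge2$. Among the minimizers of $S$ in $A$, choose $E$ with least $\sum_{x\in E}\omega(x)$. By induction and \eqref{levels}, replacing all levels in one direction by initial segments does not increase $S$. Hence all levels of $E$ are initial segments, that is,
\begin{equation}\label{compr}
x\in E,\quad y\in A,\quad\omega(y)\le\omega(x),\quad x_h=y_h\text{ for some }h\quad\Longrightarrow\quad y\in E.
\end{equation}
In particular $E$ is a down-set. Let $A_{L,i}$, $i\ge1$, be the first box of the chain containing $E$. Let $b_1,\dots,b_k$ be the sides of $B:=A_{L,i-1}$, so that $b_i=L-1$. If $b_j=L$ for all $j<i$ and $b_j=L-1$ for all $j>i$, then $A_{L,i}$ is a daisy. The initial segment is then a daisy too, and we are done.

Otherwise there is $j<i$ with $b_j\le b_i$, or $j>i$ with $b_j<b_i$. Let $z^h$ be the point $b=(b_1,\dots,b_k)$ with its $h$-th coordinate replaced by $1$. The set $E$ contains the point with $i$-th coordinate $L$ and all other coordinates $1$, so \eqref{compr} gives $z^h\in E$ for $h\ne i$. Since $\omega(z^h)=\omega(b)-2^h(2^{kb_h}-2^k)$, the choice of $j$ gives $\omega(z^i)\le\omega(z^j)$. These two points share a coordinate because $k\ge3$, so $z^i\in E$ as well. Consequently $\pi_hB\subset\pi_hE$ for all $h$, and $S(E)=S(E\cup B)$. But $E\cup B$ is an initial segment of $A$ with at least $N$ points, and $S$ is monotone under inclusion.
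\end{proof}

The other external result that we use is the following.

\begin{theorem}[{\cite[Corollary 3]{EFKY}}]\label{thm:EFKY}
There is $c(d)$ with the following property. If $E\subset\Zz^d$ is finite and $\#E\ge(1-\eps)\big(\prod_i\#\pi_iE\big)^{1/(d-1)}$, then there are finite sets $X_1,\dots,X_d\subset\Zz$ with $\#\big(E\triangle(X_1\times\dots\times X_d)\big)\le c(d)\,\eps\,\#E$.
\end{theorem}

\subsection*{The functions $G_k$}
The derivative $G_k'$ is $1$-periodic. On $(0,1)$ it equals $(k-2)(s^{-1/(k-1)}-1)$, which is decreasing and convex. Therefore
\begin{equation}\label{Gprime}
G_k'(1-z)\ge2\kappa_kz\quad(0<z<1),\qquad G_k'(1-z)\sim2\kappa_kz\quad(z\downarrow0).
\end{equation}
In particular, if $0\le y\le1-s$ and $s\to1$, then
\begin{equation}\label{Gquad}
G_k(s+y)-G_k(s)=(1+o(1))\,\kappa_k\,y\,\big(2(1-s)-y\big).
\end{equation}
Since $G_k$ commutes with integer translations, \eqref{defy} gives $|y_k-y_{k-1}/\ell|\le1$. Hence
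\begin{equation}\label{ysize}
y_k=\delta\ell^{2-k}+O(1),\qquad T=\frac{R^2}{2\ell}+O(1),\qquad R=o(\ell).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $0<s\le1$ and $0\le a<b$ with $b=O(b-a)$. If $G_k(s+b)-G_k(s+a)=o(b)$, then $s\to1$ and $s+b\le1+o(b)$.
\end{lemma}

\begin{proof}
By \eqref{Gprime}, the mean of $\lceil z\rceil-z$ over $[s+a,s+b]$ tends to $0$. This forces $b-a\to0$, and so $b\to0$. On the part of the interval to the right of $1$ the function is at least $1-b$. That part thus has length $o(b-a)$, whence $s+b\le1+o(b)$. On the remaining part the function is at least $1-s-b$, whence $s\to1$.
\end{proof}

\subsection*{Perturbations}
The following notion records the difference between a competitor and the daisy at stage $k$ of \eqref{expansion}.

\begin{definition}\label{def:pert}
Let $2\le k\le d$. A \emph{perturbation of order $k$} is a polynomial $g\in\Zz[Z]$, together with integers $j$ and $m>0$ and a real number $\rho\ge1$, such that
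\begin{itemize}
\item[(i)] $\rho=o(m)$, $\rho=o(\ell)$, and $\sigma_k=k\ell+O(\rho)$;
\item[(ii)] $g(Z)=-jZ^{k-1}+mZ^{k-2}+\sum_{i=1}^{k-2}O(m\rho^i)Z^{k-2-i}$;
\item[(iii)] $r:=n_{k-1}+g(\ell)$ satisfies $0<r\le\ell^{k-1}+O(\rho\ell^{k-2})$.
\end{itemize}
Its \emph{cost} is $\Delta(g):=p_{k-1}(r)-p_{k-1}(n_{k-1})-g'(\ell)$. We also write
\[
\mu:=m/\ell,\qquad t:=\min\{1,r/\ell^{k-1}\},\qquad u:=(1-s_k)\ell.
\]
\end{definition}

Note that $m\to\infty$ by (i). We call $B_x$ a \emph{core} if $|x|=o(\ell)$ and $0<n-\#B_x\le\max_i\#\pi_iB_x$.

\begin{lemma}\label{lem:core}
Every core $B_x$ satisfies $\sum_ix_i=O(1+|x|^2/\ell)$. If moreover $|x|\to\infty$, then $g:=f_{d,\sigma_d}-f_{B_x}$ is a perturbation of order $d$ with $\rho=|x|$, $r=n-\#B_x$, and
\[
2m=|x|^2-\Big(\sum_ix_i\Big)^2+O(1)\sim|x|^2,\qquad\Delta(g)=P(B_x)+p_{d-1}(r)-p_d(n).
\]
\end{lemma}

\begin{proof}
We have $f_{B_x}(Z)=\sum_ie_i(x)Z^{d-i}$, where the $e_i$ are the elementary symmetric polynomials. The first claim follows from $f_{B_x}(\ell)=\ell^d+O(\ell^{d-1})$. Since $\sigma_d=d\ell+O(1)$, the monic polynomial $f_{d,\sigma_d}$ has bounded coefficients. Now use $-2e_2(x)=|x|^2-e_1(x)^2$, the bound $e_i(x)=O(|x|^i)$, and \eqref{rec}.
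\end{proof}

\begin{lemma}\label{lem:cost}
Let $g$ be a perturbation of order $k$, and put $\zeta:=(1+\mu)\rho/\ell$, so that $\zeta=o(\mu)$. Then $j\ge0$ and
\begin{equation}\label{position}
j+t=s_k+\mu+O(\zeta).
\end{equation}
If $k=2$, then $\Delta(g)=j$. If $k\ge3$, then
\begin{align}
\ell^{2-k}\Delta(g)&=G_k(j+t)-G_k(s_k)+O(\zeta),\label{cost1}\\
\ell^{2-k}(\Delta(g)-\delta)&=G_k(j+t)-G_k(s_k+y_k)+o(\mu).\label{cost2}
\end{align}
\end{lemma}

\begin{proof}
By (i) and (iii),
\[
n_{k-1}=s_k\ell^{k-1}(1+O(\rho/\ell)),\qquad r=t\ell^{k-1}(1+O(\rho/\ell)).
\]
By (ii),
\[
\ell^{1-k}g(\ell)=-j+\mu+O(\zeta),\qquad\ell^{2-k}g'(\ell)=-(k-1)j+(k-2)\mu+O(\zeta).
\]
This gives \eqref{position}. Hence $j+t>0$, and so $j\ge0$. For $k=2$ we have $\Delta(g)=1-1+j$. For $k\ge3$, \eqref{rough} yields
\[
\ell^{2-k}\Delta(g)=(k-1)\Big(t^{\frac{k-2}{k-1}}-s_k^{\frac{k-2}{k-1}}\Big)+(k-1)j-(k-2)\mu+O(\zeta).
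\]
Eliminating $\mu$ by \eqref{position} gives \eqref{cost1}. Finally, \eqref{defy} and \eqref{ysize} show that $\delta\ell^{2-k}=G_k(s_k+y_k)-G_k(s_k)+O(1/\ell)$, and $1/\ell=o(\mu)$. This gives \eqref{cost2}.
\end{proof}

These formulas are too coarse where $G_k$ is nearly flat, that is, when the last layer is almost full. In that case we pass to the next lower dimension.

\begin{lemma}\label{lem:descent}
Let $g$ be a perturbation of order $k\ge3$ with
\begin{equation}\label{full}
u=o(\ell),\qquad m\le(1+o(1))u.
\end{equation}
Then there is a perturbation $\hat g$ of order $k-1$ with parameters
\[
\hat\rho=u,\qquad\hat m=\kappa_k\,m(2u-m)\Big(1+O\Big(\frac\rho m+\frac u\ell\Big)\Big)\asymp mu,
\]
such that $\Delta(\hat g)\le\Delta(g)$, with equality if $j=0$.
\end{lemma}

\begin{proof}
Put $q:=k-1$, $\eps:=\rho/m+u/\ell$, $g_0:=g+jZ^q$, and $N:=n_q+g_0(\ell)=r+j\ell^q$. Subadditivity gives $p_q(N)\le p_q(r)+jq\ell^{q-1}$, so
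\begin{equation}\label{merge}
p_q(N)-p_q(n_q)-g_0'(\ell)\le\Delta(g),
\end{equation}
with equality if $j=0$. Define $\sigma'$ by $v_q(\sigma')<N\le v_q(\sigma'+1)$, and set
\[
\hat g:=g_0+f_{q,\sigma_q}-f_{q,\sigma'}.
\]
Then $n_{q-1}+\hat g(\ell)=N-v_q(\sigma')$. By \eqref{rec}, the left-hand side of \eqref{merge} is exactly $\Delta(\hat g)$.

It remains to compute the coefficients of $\hat g$. We have
\[
n_q=\ell^q-(u+O(\rho))\ell^{q-1},\qquad N-n_q=m\ell^{q-1}(1+O(\rho/\ell)).
\]
Moreover $\sigma_q=qn_q^{1/q}+O(1)$ and $\sigma'=qN^{1/q}+O(1)$. Since $\rho=o(u)$, it follows that
\[
U:=q\ell-\sigma_q=u(1+O(\eps)),\qquad w:=\sigma'-\sigma_q=m(1+O(\eps)).
\]
For $0\le h<w$, the polynomial $f_{q,\sigma_q+h+1}-f_{q,\sigma_q+h}$ is a product of $q-1$ factors of the form $Z-(U-h)/q+O(1)$. Summing over $h$ and recalling that $\kappa_k=(q-1)/(2q)$, we obtain
\[
f_{q,\sigma'}-f_{q,\sigma_q}=wZ^{q-1}-\big(\kappa_kw(2U-w)+O(m)\big)Z^{q-2}+\sum_{i=1}^{q-2}O(mu^{i+1})Z^{q-2-i}.
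\]
Therefore
\[
\hat g=-(w-m)Z^{q-1}+\big(\kappa_kw(2U-w)+O(m\rho)\big)Z^{q-2}+\sum_{i=1}^{q-2}O(mu^{i+1})Z^{q-2-i}.
\]
As $2u-m\asymp u$, the coefficient $\hat m$ of $Z^{q-2}$ is as stated. Conditions (i) and (ii) of Definition \ref{def:pert} follow with $\hat\rho=u$. Condition (iii) holds because
\[
0<N-v_q(\sigma')\le v_q(\sigma'+1)-v_q(\sigma')=\ell^{q-1}+O(u\ell^{q-2}).\qedhere
\]
\end{proof}

Under \eqref{full} we shall use the function $\varphi(y):=\kappa_k\,y(2u-\ell y)$. With $\hat\mu:=\hat m/\ell$, Lemma \ref{lem:descent} and \eqref{Gquad} give
\begin{equation}\label{phi}
\begin{gathered}
\hat\mu\sim\varphi(\mu)\asymp\mu u,\\
\ell\big(G_k(s_k+y)-G_k(s_k)\big)=(1+o(1))\varphi(y)\quad\text{for }0\le y\le u/\ell.
\end{gathered}
\end{equation}

\section{Upper bound: Proof of Theorem \ref{main1}}\label{sec:upper}

We first bound the size of a perturbation in terms of its cost.

\begin{lemma}\label{lem:upper}
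If $g$ is a perturbation of order $k$ with $\Delta(g)\le\delta$, then $\liminf y_k/\mu\ge1$.
\end{lemma}

\begin{proof}
For $k=2$, Lemma \ref{lem:cost} gives $s_2+\mu+o(\mu)=j+t\le\delta+1=s_2+y_2$.

Let $k\ge3$, and suppose that $y_k\le(1-\eta)\mu$ along a subsequence, for a fixed $\eta\in(0,1)$. By \eqref{position} and \eqref{cost2},
\[
0\le G_k(j+t)-G_k(s_k+y_k)\le o(\mu).
\]
Lemma \ref{lem:flat}, with $a=y_k$ and $b=j+t-s_k\sim\mu$, yields \eqref{full}. In particular $y_k\le u/\ell$. Apply the induction hypothesis to the perturbation $\hat g$ of Lemma \ref{lem:descent}. Together with \eqref{phi} and \eqref{defy}, it gives
\[
\varphi(\mu)\sim\hat\mu\le(1+o(1))y_{k-1}=(1+o(1))\varphi(y_k).
\]
Since $\varphi(y_k)=O(\mu u)$, this contradicts
\[
\varphi(\mu)-\varphi(y_k)=\kappa_k(\mu-y_k)(2u-m-\ell y_k)\ge\kappa_k(\eta^2-o(1))\mu u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
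If the theorem failed for some $\eta$, the counterexamples for $\Lambda=1,2,\dots$ would form a sequence satisfying \eqref{regime}. So it suffices to consider $\delta$-minimizers $C$ along such a sequence and to prove the two estimates with $O(1)$ in place of $\Lambda$. Note that $T=o(\ell)$. The proof has three steps.

\medskip\noindent\textbf{Step 1.} We find a box $I$ with sides $a_i\sim\ell$ such that $\#(C\triangle I)=O(T\ell^{d-1})$.

By \eqref{rough}, $S(C)\le P(C)\le dn^{1-1/d}(1+O(T/\ell))$. The Loomis--Whitney and arithmetic-geometric mean inequalities then give
\[
n^{d-1}\le\prod_i\#\pi_iC\le\Big(\frac{S(C)}d\Big)^d\le n^{d-1}(1+O(T/\ell)).
\]
The two means are asymptotically equal, so $\#\pi_iC\sim\ell^{d-1}$ for all $i$. Theorem \ref{thm:EFKY} provides $X=X_1\times\dots\times X_d$ with $\#(C\triangle X)=O(T\ell^{d-1})$. From $\#(C\cap X)\le\#X_i\,\#\pi_iC$ we get $\#X_i\ge(1-o(1))\ell$. As $\#X\sim\ell^d$, it follows that $\#X_i\sim\ell$.

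Fix $i$, let $V:=\#X/\#X_i\sim\ell^{d-1}$, and consider the levels $C_z$ in direction $i$. Counting the elements of $\Theta(C)$ in that direction gives
\begin{equation}\label{variation}
\sum_z|\#C_{z+1}-\#C_z|\le2P(C)-2\sum_{h\ne i}\#\pi_hC=(2+o(1))V.
\end{equation}
Let $I_i$ be the smallest interval containing all $z$ with $\#C_z\ge3V/4$. Then $\#C_z>V/4$ on $I_i$, since otherwise the sum in \eqref{variation} would be at least $5V/2$. So every $z\in I_i\triangle X_i$ contributes at least $V/4$ points to $C\triangle X$. Hence $\#(I_i\triangle X_i)=O(T)$, and we take $I:=I_1\times\dots\times I_d$.

\medskip\noindent\textbf{Step 2.} We find a core $B=B_{x'}$ and $a\in\Zz^d$ such that
\begin{equation}\label{reduction}
\#\big(C\triangle(a+B)\big)=O(T\ell^{d-1}),\qquad P(B)+p_{d-1}(n-\#B)\le P(C).
\end{equation}

Translate $C$ and $I$ together into $\Nz^d$. A \emph{compression} replaces the trace of a set on each line in one coordinate direction by the initial interval of the same size. It increases neither the sizes of the projections nor the size of the symmetric difference of two sets. Repeated compressions turn $I$ into $I^*:=\prod_i\{1,\dots,a_i\}$, and $C$ into a down-set $E$ with
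\[
\#E=n,\qquad S(E)\le P(C),\qquad\#(E\triangle I^*)=O(T\ell^{d-1}).
\]
Let $h:=\lfloor\ell/2\rfloor$. The down-set $E$ misses only $o(\ell^d)$ points of $I^*$, so it contains $\{1,\dots,h\}^d$.

Fix a direction $i$ and consider the nonempty levels $E_z$ with $z>a_i$. Together they have $O(T\ell^{d-1})$ points. Keep the $O(T)$ levels that have more than $h^{d-1}/2$ points. Partition the others greedily into $O(T)$ groups, each with at most $h^{d-1}$ points in total. Replace each group by one level, namely the $(d-1)$-dimensional daisy of the same cardinality. Then place the kept levels and the new ones at the heights $a_i+1,a_i+2,\dots$

The new levels lie in $\{1,\dots,h\}^{d-1}\subset\pi_iE$. By \eqref{levels} and the subadditivity of $p_{d-1}$, the operation does not increase $S$. It preserves $\#E$ and $E\cap I^*$, and does not increase the largest coordinate in any other direction. We perform it for $i=1,\dots,d$ in turn. The resulting set lies in a box $A\supset I^*$ with sides $a_i+O(T)$.

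By Lemma \ref{lem:box}, the initial segment $D$ of $A$ with $n$ points satisfies $S(D)\le P(C)$. It consists of a box $B$ and a nonempty part $D'$ of a layer on one face, so
\[
S(D)=P(B)+S(D')\ge P(B)+p_{d-1}(n-\#B),
\]
where $D'$ is viewed in $\Zz^{d-1}$. Both $B$ and $I^*$ miss only $O(T\ell^{d-1})$ points of $A$. Hence $B$ has sides $a_i+O(T)$, it is a core, and \eqref{reduction} holds.

\medskip\noindent\textbf{Step 3.} We estimate $x'$. Along any subsequence with $|x'|\to\infty$, Lemma \ref{lem:core} and \eqref{reduction} give a perturbation of order $d$ with cost at most $\delta$. By Lemma \ref{lem:upper},
\[
|x'|^2\sim2\ell\mu\le(1+o(1))R^2.
\]
Thus $|x'|\le(1+\eta/2)R+O(1)$ along the whole sequence, and $\sum_ix_i'=O(1+R^2/\ell)$. By \eqref{ysize}, this sum is both $O(T)$ and $O(1)+o(R)$. Subtracting it from the last coordinate of $x'$ gives the required $x\in\Zz_0^d$.
\end{proof}

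\section{Lower bound: Proof of Theorem \ref{main2}}\label{sec:lower}

We start with a converse of Lemma \ref{lem:upper}. Its last assertion is needed because a daisy may fail to fit on the face of an unbalanced box.

\begin{lemma}\label{lem:lower}
Let $g$ be a perturbation of order $k$ with $(1+\eps)\mu\le y_k$ for a fixed $\eps>0$. Then $\Delta(g)\le\delta$ along a subsequence. If $k\ge3$, the subsequence can be chosen so that, in addition, one of the following holds along it:
\begin{itemize}
\item[(a)] $\Delta(g)\le\delta-c\mu\ell^{k-2}$ for a fixed $c>0$;
\item[(b)] $t\le1-\eps\mu/2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=2$ we have $j<j+t=s_2+\mu+o(\mu)\le\delta+1$, so $\Delta(g)=j\le\delta$.

Let $k\ge3$ and put $\Gamma:=G_k(s_k+(1+\eps)\mu)-G_k(j+t)$, which is positive by \eqref{position}. By \eqref{cost2},
\[
\ell^{2-k}(\delta-\Delta(g))\ge\Gamma+o(\mu).
\]
If $\limsup\Gamma/\mu>0$, we obtain (a). Otherwise Lemma \ref{lem:flat} gives $u=o(\ell)$ and
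\begin{equation}\label{room}
s_k+(1+\eps)\mu\le1+o(\mu).
\end{equation}
By \eqref{position} we then have $j+t\le1-\eps\mu/2$. So $j=0$ and (b) holds. Also \eqref{full} holds, and Lemma \ref{lem:descent} gives $\hat g$ with $\Delta(\hat g)=\Delta(g)$.

Let $\mu^+:=(1+\eps/2)\mu$. Then $\mu^+\le\min\{y_k,u/\ell\}$, so $y_{k-1}\ge(1+o(1))\varphi(\mu^+)$ by \eqref{phi}. By \eqref{room} we have $(1+\eps)m\le(1+o(1))u$, whence
\[
\varphi(\mu^+)-\varphi(\mu)=\kappa_k\frac{\eps\mu}2\big(2u-(2+\eps/2)m\big)\asymp\mu u.
\]
Therefore $y_{k-1}\ge(1+\hat\eps)\hat\mu$ for a fixed $\hat\eps>0$. By induction, $\Delta(\hat g)\le\delta$ along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the theorem fails for some $\eta$, and take counterexamples $(n,\delta,x)$ for $\Lambda=1,2,\dots$ They satisfy \eqref{regime}, and $|x|\le R=o(\ell)$. The daisy with $n$ points differs from $B_x$ by $O((1+|x|)\ell^{d-1})$ points, so necessarily $|x|\to\infty$.

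Fix $\eps\in(0,1)$ with $\eps\sqrt d<\eta$. Put $x_i':=\lfloor(1-\eps)x_i\rfloor$ for $i<d$, and choose $x_d'$ so that $B:=B_{x'}$ satisfies
\[
0<r:=n-\#B\le\#\pi_dB.
\]
Since $\sum_ix_i=0$, we have $x'=(1-\eps)x+O(1+|x|^2/\ell)=(1-\eps)x+o(|x|)$. So $B$ is a core. Its perturbation $g$ from Lemma \ref{lem:core} has $\rho=|x'|$ and $\mu\le((1-\eps)^2+o(1))y_d$. Lemma \ref{lem:lower} applies, and we pass to the subsequence it provides.

Let $E$ be the initial segment of the box $\pi_dB$ with $r$ points, and put $C:=B\cup(E\times\{\ell+x_d'+1\})$. Then $\#C=n$ and
\[
P(C)-p_d(n)=\Delta(g)+\lambda,\qquad\lambda:=P(E)-p_{d-1}(r).
\]
If $d=2$, or if $r\le(\ell-\lceil\rho\rceil)^{d-1}$, then $E$ is a daisy and $\lambda=0$. This covers case (b), in which $r\le\ell^{d-1}-\eps m\ell^{d-2}/2$, because $\rho=o(m)$. If instead $d\ge3$ and $r>(\ell-\lceil\rho\rceil)^{d-1}$, then \eqref{rough} gives
\[
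\lambda\le P(\pi_dB)-(d-1)(\ell-\lceil\rho\rceil)^{d-2}=O(\rho\ell^{d-3})=o(\mu\ell^{d-2}),
\]
which is absorbed by the margin in (a). In all cases $C$ is a $\delta$-minimizer. Finally,
\[
\#(C\triangle B_x)\le(\eps\sqrt d+o(1))\,|x|\,\ell^{d-1}\le\eta|x|\ell^{d-1},
\]
a contradiction.
\end{proof}

\section{Optimal constants: Proofs of Theorems \ref{main3} and \ref{main4}}\label{sec:constants}

\begin{proof}[Proof of Corollary \ref{cor}]
Two boxes overlap most when they are aligned at a corner. Hence, for $|x|=o(\ell)$,
\begin{equation}\label{symdiff}
\begin{aligned}
\min_a\#\big(B_x\triangle(a+W_n)\big)&=\#B_x+\ell^d-2\prod_i\min\{\ell+x_i,\ell\}\\
&=\ell^{d-1}\big(\|x\|_1+O(|x|^2/\ell)\big).
\end{aligned}
\end{equation}
Let $x\in\Rz^d\setminus\{0\}$ have zero sum and $q$ positive entries. By the Cauchy--Schwarz inequality,
\[
|x|^2\ge\frac{\|x\|_1^2}4\Big(\frac1q+\frac1{d-q}\Big),
\]
with equality if $x$ takes only two values. The best choice is $q=\lfloor d/2\rfloor$. Rounding to $\Zz^d_0$, we find
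\begin{equation}\label{gamma}
\max\{\|x\|_1:\ x\in\Zz^d_0,\ |x|\le\varrho\}=\gamma_d\varrho+O(1)\quad\text{uniformly in }\varrho\ge0.
\end{equation}
Along every sequence \eqref{regime} we have $R=o(\ell)$ and $T=O(1)+o(R)$. The corollary now follows from Theorems \ref{main1} and \ref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $M_k:=c_k\ell^{2^{2-k}}$, so that
\[
M_2=\ell,\qquad\kappa_kM_k^2=M_{k-1},\qquad\gamma_d\sqrt{2M_d}\,\ell^{d-1}=K_d\,\ell^{d\alpha_d}.
\]

\medskip\noindent\textbf{Step 1.} We show that every perturbation of order $k$ with $\Delta(g)\le0$ satisfies
\begin{equation}\label{fine}
m\le M_k+O(\rho).
\end{equation}
For $k=2$ we have $j=0$, so $m=r-n_1\le\ell+O(\rho)$.

Let $k\ge3$. By \eqref{cost1}, $0\le G_k(j+t)-G_k(s_k)\le O(\zeta)$. Lemma \ref{lem:flat} with $a=0$ gives \eqref{full}. Thus $\mu\to0$ and $\zeta=O(\rho/\ell)$. Concavity on $[0,1]$ implies $G_k(z)\ge z$ for all $z$, and $G_k(s_k)\le1$. Hence $j+t\le1+O(\rho/\ell)$, and \eqref{position} gives $m\le u+O(\rho)$.

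By Lemma \ref{lem:descent} and induction, $\hat m\le M_{k-1}+O(u)$. As $\hat m\asymp mu$, this yields $\hat m\le M_{k-1}(1+O(1/m))$. In particular $mu=O(\ell)$, so $u/\ell=O(1/m)$. The formula for $\hat m$ now gives
\[
\kappa_km^2\big(1-O(\rho/m)\big)\le M_{k-1}=\kappa_kM_k^2,
\]
which implies \eqref{fine}.

\medskip\noindent\textbf{Step 2.} We prove the upper bound. It suffices to do so along an arbitrary sequence of minimizers $C$ with $n\to\infty$. Here $T=1$ and $R^2=O(\ell)$. The core $B_{x'}$ in \eqref{reduction} thus satisfies $|x'|^2=O(\ell)$ and $\sum_ix_i'=O(1)$. Along subsequences with $|x'|\to\infty$, Lemma \ref{lem:core} and \eqref{fine} give
\[
|x'|^2=2m+O(1)\le2M_d+O(|x'|).
\]
Hence $|x'|\le\sqrt{2M_d}+O(1)$. By \eqref{reduction}, \eqref{symdiff} and \eqref{gamma}, $C$ differs from a translate of $W_n$ by at most $K_d\ell^{d\alpha_d}+O(\ell^{d-1})$ points.

\medskip\noindent\textbf{Step 3.} For the lower bound we treat $\ell$ as a free parameter. This is allowed, since \eqref{rec} holds whichever value of $\ell$ is used to form the polynomials. Put $\rho_k:=\sqrt{M_k}$. We prove the following claim by induction on $k\ge2$.

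\smallskip
\emph{For every $H\ge1$ there is $\Lambda$ such that the following holds for large $\ell$. Let $|\sigma-k\ell|\le H\rho_k$, and let $g=mZ^{k-2}+\sum_{i=1}^{k-2}g_iZ^{k-2-i}\in\Zz[Z]$ satisfy}
\[
M_k/H\le m\le M_k-\Lambda\rho_k,\qquad|g_i|\le H\rho_k^{i+2}.
\]
\emph{Then $f:=f_{k,\sigma}-g$ satisfies $p_k(f(\ell))=f'(\ell)$.}
\smallskip

In the proof of the claim, implied constants depend only on $k$ and $H$. Let $q:=k-1$ and $\hat f:=f-f_{k,\sigma-1}=(f_{k,\sigma}-f_{k,\sigma-1})-g$. Then
\[
\hat f=Z^q-wZ^{q-1}+\sum_{i=2}^qO(\rho_k^{i+1})Z^{q-i},\qquad w=m+O(\rho_k).
\]
We have $g(\ell)>0$. We also have $\hat f(\ell)>0$: for $k=2$ this holds once $\Lambda$ is large, and for $k\ge3$ it holds because $M_k=o(\ell)$. So $v_k(\sigma-1)<f(\ell)<v_k(\sigma)$, and \eqref{rec} gives
\begin{equation}\label{samecost}
p_k(f(\ell))-f'(\ell)=p_q(\hat f(\ell))-\hat f'(\ell).
\end{equation}
For $k=2$ the right-hand side is $1-1=0$.

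For $k\ge3$ let $\hat\sigma:=q\ell-w$. The polynomial $f_{q,\hat\sigma}$ is a product of $q$ factors $Z-w/q+O(1)$, and its coefficient of $Z^{q-1}$ is exactly $-w$. Since $w=O(M_k)$ and $\rho_q\asymp M_k=\rho_k^2$, we get $\hat\sigma=q\ell+O(\rho_q)$ and
\[
f_{q,\hat\sigma}-\hat f=\hat mZ^{q-2}+\sum_{i=1}^{q-2}O(\rho_q^{i+2})Z^{q-2-i},\qquad\hat m=\kappa_km^2+O(\rho_k^3).
\]
Now $M_q/H^2\le\kappa_km^2\le M_q-\kappa_k\Lambda\rho_k^3$. For large $\Lambda$ and $\ell$ we therefore have
\[
M_q/(2H^2)\le\hat m\le M_q-\rho_k^3.
\]
As $\rho_k^3/\rho_q\to\infty$, the induction hypothesis applies to $\hat f$. So the right-hand side of \eqref{samecost} vanishes, and the claim is proved.

\medskip\noindent\textbf{Step 4.} Let $x\in\Zz^d_0$. Then $g:=Z^d-f_{B_x}$ has leading term $\frac12|x|^2Z^{d-2}$, and $g_i=O(|x|^{i+2})$. By Step 3 with $\sigma=d\ell$, there is $\Lambda=\Lambda(d)$ such that, for large $\ell$, the box $B_x$ is a minimizer whenever
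\[
\sqrt{M_d}\le|x|\le\sqrt{2M_d}-2\Lambda.
\]
By \eqref{gamma} we can choose such an $x$ with $\|x\|_1=\gamma_d\sqrt{2M_d}+O(1)$. For $n:=\#B_x$ we have $n=\ell^d+O(\ell^{d-1})$, so $W_n$ differs from $\{1,\dots,\ell\}^d$ by $O(\ell^{d-1})$ points. By \eqref{symdiff}, $F(n,0)\ge K_dn^{\alpha_d}-O(n^{(d-1)/d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We have $-G_k(-Y)\sim\kappa_kY^2$ as $Y\downarrow0$, and $-G_k(-Y)=Y+O(1)$. Hence $-G_k(-Y)\asymp\min\{Y,Y^2\}$ for $Y>0$. It follows that
\[
Y_k=\delta\ell^{2-k}+O(1),\qquad\ell Y_k\asymp\max\big\{Y_{k-1},\sqrt{\ell Y_{k-1}}\big\},
\]
and that $\ell Y_k\sim\sqrt{\ell Y_{k-1}/\kappa_k}$ if $Y_{k-1}=o(\ell)$. Iterating these relations gives the last two assertions of the theorem, and shows that $\ell Y_k\to\infty$ for all $k$. By Corollary \ref{cor}, it remains to prove that $\max_{n:\,\ell_n=\ell}y_d\sim Y_d$.

Since $G_k'$ is $1$-periodic and decreasing on $(0,1)$, we have $G_k(s+y)-G_k(s)\ge-G_k(-y)$ for all $s$ and all $y\ge0$. By induction, $y_k\le Y_k$ for every $n$.

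For the converse we may pass to a subsequence along which each $Y_i$ converges in $[0,\infty]$. If $Y_i\to\infty$, then $y_i\sim Y_i$ for any choice of $n$, by \eqref{ysize}. This settles the case $Y_d\to\infty$. Otherwise let $k$ be the least index for which $Y_k$ is bounded. Then $Y_i\to0$ for $i>k$. For $i\ge k$ let $s_i^*\in[0,1)$ be the fractional part of $-Y_i$, so that $s_i^*\to1$ for $i>k$.

We construct $n$ by prescribing its expansion. Start from $\sigma_d:=d\ell$. Given $\sigma_i\sim i\ell$ with $i\ge k$, put
\[
\Phi_i:=v_i(\sigma_i+1)-v_i(\sigma_i)\sim\ell^{i-1},\qquad N_{i-1}:=\lfloor s_i^*\Phi_i\rfloor+1\le\Phi_i.
\]
If $i>k$, define $\sigma_{i-1}\sim(i-1)\ell$ by $v_{i-1}(\sigma_{i-1})<N_{i-1}\le v_{i-1}(\sigma_{i-1}+1)$. Finally set
\[
n:=\sum_{i=k}^dv_i(\sigma_i)+N_{k-1}.
\]
For $i>k$ the number $\Phi_i$ is a value of $v_{i-1}$, so $v_{i-1}(\sigma_{i-1}+1)\le\Phi_i$. Hence $\sigma_d,\dots,\sigma_k$ are indeed the parameters of $n$ in \eqref{expansion}. Moreover $\ell_n=\ell$, and $s_i=s_i^*+\theta_i$ with $\theta_i=O(1/\ell)=o(Y_i)$ for $i\ge k$.

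We show by induction that $y_i\sim Y_i$. If $k=2$, then $y_2=\delta+1-O(1/\ell)\sim Y_2$. If $k\ge3$, then $y_{k-1}\sim Y_{k-1}$ as noted above. Let $i\ge\max\{k,3\}$ and assume that $y_{i-1}\sim Y_{i-1}$. By \eqref{defy},
\[
G_i(y_i-Y_i+\theta_i)-G_i(-Y_i+\theta_i)=\frac{y_{i-1}}\ell\sim-G_i(-Y_i).
\]
Also $G_i(-Y_i+\theta_i)\sim G_i(-Y_i)$. This follows from continuity if $Y_i$ has a positive limit, and from the quadratic asymptotics if $Y_i\to0$. So $G_i(y_i-Y_i+\theta_i)=o(Y_i^2)$. Since $|G_i(z)|\ge\kappa_i\min\{z^2,1\}$ for all $z$, we conclude that $y_i-Y_i=o(Y_i)$.
\end{proof}

\begin{remark}
For $d\ge3$, large fluctuations of minimizers occur only for exceptional $n$. Let $\delta=0$, so that $y_{d-1}\le1$, and put $b:=1-s_d$. By \eqref{Gprime} and \eqref{defy}, $\kappa_d\,b\min\{y_d,b\}\le1/\ell$. Fix $\eta\in(0,1)$. If $b\ge\eta$ and $n$ is large, then $R^2\le2/(\kappa_d\eta)$. The integers $n$ with $b<\eta$ have natural density $\eta$. For all other large $n$, Corollary \ref{cor} gives $F(n,0)=O(\eta^{-1/2}n^{(d-1)/d})$. In the plane, by contrast, it gives $F(n,0)=(2\sqrt{1-s_2}+o(1))\,n^{3/4}$, so the order $n^{3/4}$ is typical there.
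\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} R. Ahlswede, S.L. Bezrukov. Edge isoperimetric theorems for integer point arrays, {\it Appl. Math. Lett.}, {\bf 8} (1995), 75--80.

\bibitem{BL} B. Bollob\'as, I. Leader. Edge-isoperimetric inequalities in the grid, {\it Combinatorica}, {\bf 11} (1991), 299--314.

\bibitem{CL} M. Cicalese, G.P. Leonardi. Maximal fluctuations on periodic lattices: an approach via quantitative Wulff inequalities, {\it Comm. Math. Phys.}, {\bf 375} (2020), 1931--1944.

\bibitem{DPS2} E. Davoli, P. Piovano, U. Stefanelli. Wulff shape emergence in graphene, {\it Math. Models Methods Appl. Sci.}, {\bf 26} (2016), 2277--2310.

\bibitem{DPS} E. Davoli, P. Piovano, U. Stefanelli. Sharp $N^{3/4}$ law for the minimizers of the edge-isoperimetric problem on the triangular lattice, {\it J. Nonlinear Sci.}, {\bf 27} (2017), 627--660.

\bibitem{EFKY} D. Ellis, E. Friedgut, G. Kindler, A. Yehudayoff. Geometric stability via information theory, {\it Discrete Anal.}, 2016:10; arXiv:1510.00258.

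\bibitem{FZ} A. Figalli, Y.R.-Y. Zhang. Strong stability for the Wulff inequality with a crystalline norm, {\it Comm. Pure Appl. Math.}, {\bf 75} (2022), 422--446.

\bibitem{LR} V.F. Lev, M. Rudnev. Minimizing the sum of projections of a finite set, {\it Discrete Comput. Geom.}, {\bf 60} (2018), 493--511; arXiv:1610.02504.

\bibitem{MPSS} E. Mainini, P. Piovano, B. Schmidt, U. Stefanelli. $N^{3/4}$ law in the cubic lattice, {\it J. Stat. Phys.}, {\bf 176} (2019), 1480--1499; arXiv:1807.00811.

\bibitem{MPS} E. Mainini, P. Piovano, U. Stefanelli. Finite crystallization in the square lattice, {\it Nonlinearity}, {\bf 27} (2014), 717--737.

\bibitem{MPS2} E. Mainini, P. Piovano, U. Stefanelli. Crystalline and isoperimetric square configurations, {\it Proc. Appl. Math. Mech.}, {\bf 14} (2014), 1045--1048.

\bibitem{MS} E. Mainini, B. Schmidt. Maximal fluctuations around the Wulff shape for edge-isoperimetric sets in $\Zz^d$: a sharp scaling law, {\it Comm. Math. Phys.}, {\bf 380} (2020), 947--971.

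\bibitem{Schmidt} B. Schmidt. Ground states of the 2D sticky disc model: fine properties and $N^{3/4}$ law for the deviation from the asymptotic Wulff shape, {\it J. Stat. Phys.}, {\bf 153} (2013), 727--738.

\end{thebibliography}
\end{document}
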